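# On the Numerical Stability of the Fast Multipole Method in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the adaptive Fast Multipole Method (FMM) for three-dimensional Laplace potentials is componentwise backward stable in floating-point arithmetic, with a bound that does not grow with the expansion order $p$. With double-word summation, the rounding error is a fixed multiple of the unit roundoff, independent of the number of particles, their distribution, and the depth of the tree. The same holds for forces and for derivatives of any fixed order. We also remove the long-standing instability of FFT-accelerated translation. No choice of the usual scaling parameters stabilizes a single FFT, but a bounded number of scalings per dyadic range of degrees gives stable translations in $O(p^2\log p)$ operations. Our main tool is the binomial bound on translated solid harmonics that Wala and Klöckner used to estimate truncation errors.

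**Key words.** fast multipole method, backward stability, rounding error, translation operators, solid harmonics, fast Fourier transform

**AMS subject classifications.** 65G50, 65T50, 65R20, 33C55

## 1. Introduction

Particle simulations and integral equation solvers spend much of their time on sums of the form
$$
\phi_i=\sum_{j\ne i}\frac{w_j}{|x_i-x_j|},\qquad i=1,\dots,N, \tag{1.1}
$$
where the $x_j\in\mathbb R^3$ are distinct and the weights $w_j$ are real. The Fast Multipole Method (FMM, [4, 5, 9, 11]) approximates (1.1) by passing spherical harmonic expansions of order $p$ through an octree. In exact arithmetic its error decays geometrically in $p$. On a computer, however, an expansion is rounded at every level of the tree, and the operators that translate it have entries of size exponential in $p$. Truncation estimates do not say whether the digits they promise survive. This paper shows that they do.

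Related work has treated rounding as follows. Cai and Xia [3] exhibited stability risks in the two-dimensional FMM and removed them by balancing the expansions. Ou, Michelle, and Xia [14] then proved backward stability in two dimensions. Their entrywise bound grows with the number of levels and polynomially with the expansion order, and it concerns dense translation matrices. We know of no corresponding theorem in three dimensions.

There the question is tied to cost. An expansion has $(p+1)^2$ coefficients. Translating it takes $O(p^4)$ operations directly, or $O(p^3)$ by the point-and-shoot method [18]. The plane wave method [11] also needs $O(p^3)$ operations per box. Greengard and Rokhlin [10] observed in 1988 that a translation is a diagonally scaled convolution, so that the FFT applies it in $O(p^2\log p)$ operations. The scaling involves factorials, and the method is unstable at high order. Elliott and Board [7] mitigated this by rescaling and by working in blocks of a few degrees, which gives up the operation count. Scaling is also used in the more general FFT translations of [8]. For the Pascal matrices that arise in two dimensions, Potter and Duraiswami [15] proposed a stabilized $O(p\log^2p)$ algorithm. To our knowledge, no $O(p^2\log p)$ translation of spherical harmonic expansions has been proved stable.

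Our starting point is an idea of Wala and Klöckner [17]. To bound the truncation error of the FMM for local expansion targets, they measure all coefficients of one degree together in a Euclidean norm. They then show that a three-dimensional translation is dominated, *with constant one*, by the one-dimensional binomial shift. We apply this bound to rounding errors. Because no constant is lost, a change of level contracts every degree except the lowest one of interest, so rounding errors are damped as they move through the tree. The geometric margin that remains is enough to absorb the error of suitably scaled FFTs.

The results are as follows.

- The computed potentials satisfy
$$
\hat\phi_i=\sum_{j\ne i}\frac{(1+\eta_{ij})\,w_j}{|x_i-x_j|},\qquad
|\eta_{ij}|\le C\bigl(0.77^p+u+(D+\log_2N)\,u'\bigr). \tag{1.2}
$$
Here $C$ is an absolute constant, $D$ is the depth of the tree, $u$ is the unit roundoff, and $u'$ is the roundoff of the additions that combine contributions. In plain arithmetic $u'=u$, and with double-word addition $u'\le4u^2$. Derivatives of the potential obey the analogous bound (Theorem 4.2).
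- All three translations can be applied stably in $O(p^2\log p)$ operations in working precision (Theorem 3.7). The bound (1.2) holds for these translations and for the direct and point-and-shoot ones.

We give two supplementary results.

- Translation by a single FFT can amplify rounding errors exponentially in $p$, for every choice of the scaling parameters (Proposition 3.6).
- The rounding error bound extends to plane wave translations, under an explicit condition on the quadrature (Corollary 4.3).

## 2. Background

### 2.1. Notation

We index the harmonic of degree $n$ and order $m$ by $\alpha=(n+m,n-m)$. Thus an *index* is a pair $\alpha\in\mathbb N_0^2$ with even sum, and its degree is $(\alpha_1+\alpha_2)/2$. We write $\alpha!=\alpha_1!\,\alpha_2!$ and $s^\alpha=s_1^{\alpha_1}s_2^{\alpha_2}$.

An *array* $f=(f_\alpha)$ is a family of complex numbers. Its part of degree $n$ is $f_n\in\mathbb C^{2n+1}$, with Euclidean norm $|f_n|$. For $r>0$ put
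$$
\langle f,h\rangle=\sum_\alpha f_\alpha h_\alpha,\qquad
\|f\|_r=\sup_n r^{-n}|f_n|,\qquad
\|h\|_r^*=\sum_n r^n|h_n|.
$$
The two norms are dual under this pairing, and both are monotone in the moduli of the entries. The operator $\Pi_p$ discards the degrees above $p$. We also set $(Hf)_n=2^{-n}f_n$ and $f^-_n=(-1)^nf_n$.

We fix an integer $q\ge0$, the highest order of derivative to be computed, and assume $p\ge\max(q,1)$ and $N\ge2$. Unless stated otherwise, constants $C$ and all smallness thresholds depend on $q$ alone.

### 2.2. Floating-point arithmetic

We use the standard model of binary arithmetic without overflow or underflow [12]. Real operations and square roots have relative error at most $u$, and scaling by a power of two is exact. Complex operations then have relative error at most $Cu$ [12, Lem. 3.5]. Quantities that do not depend on the particles, such as roots of unity, rotation matrices, and scaling factors, are tabulated with relative error at most $u$. Hats denote computed values.

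Some additions will be designated *accumulations*. They are carried out with relative error at most $u'\le u$, in a format that contains the working format. One may simply take $u'=u$. With rounding to nearest, double-word addition achieves $u'\le4u^2$ in a bounded number of working-precision operations [13].

We assume that $u$ is sufficiently small. Then, for any fixed $C$,
$$
(n+1)\bigl((1+Cu)^{n+1}-1\bigr)\le C'u\,1.005^n,\qquad n\ge0. \tag{2.1}
$$
No relation between $p$ and $u$ is assumed.

### 2.3. Solid harmonics

For $s\in\mathbb C^2$, define an array $X(s)$ and a vector $\zeta(s)\in\mathbb C^3$ by
$$
X_\alpha(s)=\frac{s^\alpha}{\sqrt{\alpha!}},\qquad
\zeta(s)=\Bigl(\tfrac12(s_2^2-s_1^2),\ -\tfrac{\mathrm i}2(s_1^2+s_2^2),\ s_1s_2\Bigr).
$$
The binomial theorem gives $|X_n(s)|^2=|s|^{4n}/(2n)!$, and therefore
$$
\sum_n r^{2n}|X_n(s)|^2\le e^{r|s|^2}. \tag{2.2}
$$

The regular solid harmonics are $R_\alpha(x)=\sqrt{4\pi/(2n+1)}\,|x|^nY_n^m(x/|x|)$, where the $Y_n^m$ are the orthonormal spherical harmonics. The irregular solid harmonics are $I(x)=|x|^{-1}\overline{R(x/|x|^2)}$. We use the Herglotz generating function and the addition theorem [6, §14.30], together with the Legendre expansion of the kernel. In our notation they read
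$$
e^{\zeta(s)\cdot x}=\langle R(x),X(s)\rangle,\qquad |R_n(x)|=|x|^n,\qquad |I_n(x)|=|x|^{-n-1}, \tag{2.3}
$$
$$
\frac1{|x-y|}=\langle R(y),I(x)\rangle,\qquad |y|<|x|. \tag{2.4}
$$

Put $b(\alpha,\beta)=\sqrt{(\alpha+\beta)!/(\alpha!\,\beta!)}$, and define two products of arrays:
$$
(f*g)_\gamma=\sum_{\alpha+\beta=\gamma}b(\alpha,\beta)f_\alpha g_\beta,\qquad
(g\star h)_\alpha=\sum_\beta b(\alpha,\beta)g_\beta h_{\alpha+\beta}. \tag{2.5}
$$
They satisfy $\langle f*g,h\rangle=\langle f,g\star h\rangle$. Moreover,
$$
X_\alpha(s)X_\beta(s)=b(\alpha,\beta)X_{\alpha+\beta}(s), \tag{2.6}
$$
so $*$ corresponds to multiplication of generating functions. Hence (2.3) gives
$$
R(x+y)=R(x)*R(y),\qquad R_n(x)=\tfrac1n\,R_1(x)*R_{n-1}(x). \tag{2.7}
$$

The quantities to be computed are the local coefficients at the particles,
$$
\Phi_{i,k}=\sum_{j\ne i}w_jI_k(x_j-x_i),\qquad 0\le k\le q.
$$
By (2.4), $\Phi_{i,0}=\phi_i$, and $\Phi_{i,1}$ is the gradient of the potential at $x_i$ up to a fixed unitary map. In general $\Phi_{i,k}$ encodes the derivatives of order $k$. We measure errors against
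$$
W_{i,k}=\sum_{j\ne i}\frac{|w_j|}{|x_i-x_j|^{k+1}}.
$$

### 2.4. The adaptive FMM

Let the particles lie in $[-1,1)^3$. Consider any octree of nonempty, half-open dyadic boxes with this root whose leaves partition the particles. Let $D$ be its depth. A box $B$ has center $c_B$, half-width $a_B$, and scaled coordinate $\xi_B(x)=(x-c_B)/a_B$. A child $B'$ of $B$ has offset $e=\xi_B(c_{B'})\in\{\pm\frac12\}^3$, so that $\xi_B=\frac12\xi_{B'}+e$.

The interaction lists of [4, 5] partition the target–source pairs $(i,j)$, $i\ne j$, into blocks of four kinds. We need only the following properties.

- *List 1.* The block is a single pair.
- *List 2.* The block joins all targets in $A$ to all sources in $B$. Here $a_A=a_B$, and $d=\xi_A(c_B)$ has maximum norm $4$ or $6$.
- *List 3.* The block joins one target $x_i$ to all sources in $B$, and $|\xi_B(x_i)|\ge3$.
- *List 4.* The block joins all targets in $A$ to one source $x_j$, and $|\xi_A(x_j)|\ge3$.

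With expansions scaled by box size, the FMM consists of four steps.

1. *Upward pass.* For a leaf, $M_B=\sum_{x_j\in B}w_j\Pi_pR(\xi_B(x_j))$. For any other box, $M_B=\sum_{B'}\Pi_p(HM_{B'}*R(e))$, summed over the children.
2. *Interactions.* $G_A$ is the sum of the terms $a_A^{-1}\Pi_p(M_B^-\star\Pi_{2p}I(d))$ from List 2 and $a_A^{-1}w_j\Pi_pI(\xi_A(x_j))$ from List 4.
3. *Downward pass.* At the root, $L=0$. For a child $A'$ of $A$, set $L_{A'}=TL_A+G_{A'}$, where $TL=H(R(e)\star L)$.
4. *Evaluation.* Let $A$ be the leaf containing $x_i$. The output $\Phi^{(p)}_{i,k}$ is the sum of $a_A^{-k}(R(\xi_A(x_i))\star L_A)_k$, the terms $a_B^{-k-1}(M_B^-\star I(-\xi_B(x_i)))_k$ from List 3, and the terms $w_jI_k(x_j-x_i)$ from List 1.

The products in steps 1, 2, and 3 are the multipole-to-multipole, multipole-to-local, and local-to-local translations. By (2.7), the first and third introduce no truncation error.

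## 3. Rounding errors in translation operators

### 3.1. Preliminaries

Lemma 3.1 controls the propagation of existing errors, and Lemma 3.2 controls the creation of new ones. Lemma 3.3 combines them to evaluate solid harmonics.

For a rotation $Z$ there are unitary matrices $U_n$ with $R_n(Zx)=U_nR_n(x)$. We let $U$ act on arrays degree by degree. Comparing bihomogeneous parts in (2.7) gives the first identity below for $f=R_n(x)$ and $g=R_\nu(y)$. Such vectors span their degrees, and the second identity follows by duality:
$$
U(f*g)=Uf*Ug,\qquad g\star h=U^{\mathsf T}(Ug\star\overline Uh). \tag{3.1}
$$

The next lemma is the estimate of Wala and Klöckner [17], put in the form of an operator norm bound.

**Lemma 3.1 (Binomial bound).** *If $f$ has degree $n$ and $h$ has degree $n+\nu$, then*
$$
|f*R_\nu(x)|\le\binom{n+\nu}{n}|x|^\nu|f|,\qquad
|R_\nu(x)\star h|\le\binom{n+\nu}{n}|x|^\nu|h|.
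$$

*Proof.* By (3.1), we may take $x$ on the positive third axis. Then the only nonzero entry of $R_\nu(x)$ is $|x|^\nu$, at the index $(\nu,\nu)$. The product shifts the entry of $f$ at $\alpha=(n+m,n-m)$ and multiplies it by $|x|^\nu b(\alpha,(\nu,\nu))$, where
$$
b(\alpha,(\nu,\nu))^2=\prod_{j=1}^\nu\frac{(n+j)^2-m^2}{j^2}\le\binom{n+\nu}{n}^2 .
$$
This proves the first bound. The second is its dual. ∎

Rounding errors do not respect cancellation, so we also need a bound with absolute values.

**Lemma 3.2 (Binomial bound with absolute values).** *Let $f,g,h$ have degrees $n$, $\nu$, and $\ell=n+\nu$. Then*
$$
\sum_{\alpha,\beta}b(\alpha,\beta)|f_\alpha g_\beta h_{\alpha+\beta}|
\le\binom{2\ell}{2n}^{1/2}|f||g||h|
\le\sqrt{\ell+1}\,\binom{\ell}{n}|f||g||h|.
$$

*Proof.* Apply the Cauchy–Schwarz inequality to the factors $|f_\alpha g_\beta|$ and $b(\alpha,\beta)|h_{\alpha+\beta}|$. For fixed $\gamma=\alpha+\beta$, Vandermonde's identity gives
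$$
\sum_\alpha b(\alpha,\gamma-\alpha)^2=\sum_{\alpha_1+\alpha_2=2n}\binom{\gamma_1}{\alpha_1}\binom{\gamma_2}{\alpha_2}=\binom{2\ell}{2n}.
$$
This proves the first inequality. Also $\binom{2\ell}{2n}=\sum_j\binom\ell{n+j}\binom\ell{n-j}$. This sum has at most $\ell+1$ nonzero terms, and by log-concavity each is at most $\binom\ell n^2$. ∎

The first inequality is a form of the submultiplicativity of the Bombieri norm [1].

Now let $f,g,h$ be general arrays and let $r_1,r_2,r_3>0$. Write $\mathcal N=\|f\|_{r_1}\|g\|_{r_2}\|h\|_{r_3}$. Summing Lemma 3.2 over $n$ gives
$$
\sum_{\deg(\alpha+\beta)=\ell}b(\alpha,\beta)|f_\alpha g_\beta h_{\alpha+\beta}|
\le\sqrt{\ell+1}\,\bigl((r_1+r_2)r_3\bigr)^\ell\mathcal N. \tag{3.2}
$$
In particular, if $(r_1+r_2)r_3\le0.97$, then
$$
\|f*g\|^*_{r_3}\le C\|f\|_{r_1}\|g\|_{r_2},\qquad
\|g\star h\|^*_{r_1}\le C\|g\|_{r_2}\|h\|_{r_3}. \tag{3.3}
$$

Consider a routine that computes $\Pi_P(f*g)$, or that computes $g\star h$ for $h=\Pi_Ph$. We call it *stable for the radii* $(r_1,r_2,r_3)$ if its error $E$ satisfies, respectively,
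$$
\|E\|^*_{r_3}\le Cu\|f\|_{r_1}\|g\|_{r_2}\qquad\text{or}\qquad
\|E\|^*_{r_1}\le Cu\|g\|_{r_2}\|h\|_{r_3}, \tag{3.4}
$$
with $C$ independent of $P$ and of the radii. Equivalently, the pairing of $E$ with any third array is at most $Cu\mathcal N$ in modulus. By (3.3), the bound persists if the entries of the inputs are first rounded.

**Lemma 3.3 (Evaluation of solid harmonics).** *Let $|x|\le r$, and let $x$ be given with error at most $Cur$. The recurrence in (2.7) computes $\Pi_PR(x)$ in $O(P^2)$ operations, with error at most $Cu$ in the norm $\|\cdot\|_{1.01r}$. If $x\ne0$ is given with error at most $Cu|x|$, then $\Pi_PI(x)$ is computed at the same cost, with error at most $Cu/|x|$ in the norm $\|\cdot\|_{1.01/|x|}$.*

*Proof.* Let $\delta_n=|\hat R_n-R_n(x)|$. Then $\delta_0=0$ and $\delta_1\le Cur$. Each entry in the recurrence is a sum of at most three terms, and $\binom{2n}2^{1/2}\le\sqrt2\,n$. By Lemma 3.2, step $n$ therefore creates an error of at most $Cur|\hat R_{n-1}|$, including the effect of $\delta_1$. By Lemma 3.1, it multiplies the existing error by at most $r$. Hence
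$$
\delta_n+r^n\le(1+Cu)\,r\,(\delta_{n-1}+r^{n-1}).
$$
It follows that $\delta_n\le((1+Cu)^n-1)r^n$, and (2.1) gives the first claim. For the second, apply the first to $x/|x|^2$ with $r=1/|x|$, conjugate, and multiply by $1/|x|$. ∎

### 3.2. Error bounds for the classical translation operators

The *direct routine* evaluates (2.5) as written, in $O(P^4)$ operations. For each output entry, it first adds the terms in which $\beta$ has a given degree. It then adds these partial sums from the highest degree to the lowest.

**Proposition 3.4 (Direct translation).** *The direct routine is stable whenever $(r_1+r_2)r_3\le0.97$.*

*Proof.* With this order of summation, a term with $\deg(\alpha+\beta)=\ell$ undergoes at most $C(\ell+1)$ roundings, whatever the value of $P$. By (2.1) and (3.2), the pairing of the error with the third array is at most $Cu\mathcal N\sum_\ell(1.005\cdot0.97)^\ell$. The series converges. ∎

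In a translation, one input consists of the harmonics of a fixed vector, $e$ or $d$. The *point-and-shoot routine* [18] uses (3.1) to rotate that vector onto the third axis. It then applies the direct routine, skipping zero entries, and rotates back. The cost is $O(P^3)$.

**Proposition 3.5 (Point-and-shoot translation).** *The point-and-shoot routine is stable whenever $(r_1+r_2)r_3\le0.96$.*

*Proof.* The matrix $U_n$ has Frobenius norm $\sqrt{2n+1}$. By (2.1), applying it, its conjugate, or either inverse to $v_n$ creates an error of at most $Cu\,1.005^n|v_n|$. Thus the error $E$ made in rotating an array $v$ satisfies, for every $r$,
$$
\|E\|_{1.005r}\le Cu\|v\|_r,\qquad \|E\|_r^*\le Cu\|v\|^*_{1.005r}.
$$
Use the first bound for the input and the second for the output. Between the two rotations, apply (3.3) and Proposition 3.4 with all three radii multiplied by $1.005$. This is permitted because $0.96\cdot1.005^2<0.97$. Exact rotations preserve all the norms, so (3.4) follows. ∎

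### 3.3. Error bounds for FFT-accelerated translation operators

Fix $\sigma\in(0,\infty)^2$ and write $X=X(\sigma)$. By (2.6),
$$
(f*g)_\gamma=\frac1{X_\gamma}\sum_{\alpha+\beta=\gamma}(X_\alpha f_\alpha)(X_\beta g_\beta),\qquad
(g\star h)_\alpha=X_\alpha\sum_\beta(X_\beta g_\beta)\frac{h_{\alpha+\beta}}{X_{\alpha+\beta}}. \tag{3.5}
$$
These sums are an ordinary convolution and an ordinary correlation in two variables, so zero-padded FFTs evaluate them. This is the method of [7, 10], with $\sigma$ as the scaling parameter. We first show that tuning $\sigma$ cannot make it stable.

**Proposition 3.6 (Instability of a single scaling).** *Let the multipole-to-local translation be evaluated from (3.5) by FFTs of size $m\times m$, with any $\sigma\in(0,\infty)^2$. There is a List 2 interaction with exact potential $1/3$ in which a single rounding error of relative size $u$ changes the computed potential by at least $u\,e^{p/6}/(5m^2)$.*

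*Proof.* Choose units with $a_A=1$, and take $d=(0,0,4)$. Place the target at $c_A$ and a unit source at $c_B-(0,0,1)$. Then $g=\Pi_pR((0,0,1))$ and $h=\Pi_{2p}I(d)$, and the potential is the output entry $\alpha=0$. With $\tau=\sigma_1\sigma_2$, the product of the two transforms at frequency zero is
$$
F=\Bigl(\sum_{n\le p}\frac{\tau^n}{n!}\Bigr)\Bigl(\frac14\sum_{n\le2p}\frac{n!}{(4\tau)^n}\Bigr).
$$
A relative error $u$ in this product changes the potential by $uF/m^2$.

If $\tau\le p/6$, the term $n=2p$ gives $F\ge\frac14(3/e)^{2p}\ge\frac14e^{p/6}$. If $\tau>p/6$, the first factor is at least $\frac56e^{p/6}$, by Markov's inequality for a Poisson variable of mean $p/6$. The second factor is at least $\frac14$. In both cases $F\ge e^{p/6}/5$. ∎

The remedy is to let $\sigma$ depend on $\gamma=\alpha+\beta$. Using different exponential scalings for different parts of an FFT computation is a known device [2, 16, 19]. What we must show is that a bounded number of scalings per dyadic range of degrees is enough here.

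For $S=4,8,16,\dots$, let the *shell* $S$ consist of the indices with $S/2\le\gamma_1+\gamma_2<S$. Divide it into at most $100$ *tiles* according to the values of
$$
j_i=\bigl\lfloor10\sqrt{\gamma_i/S}\bigr\rfloor\in\{0,\dots,9\},\qquad i=1,2.
$$
To each tile $\Gamma$ assign
$$
\lambda_i=\frac{S\,(j_i+\frac12)^2}{100},\qquad \sigma_i^2=\frac{r_3\lambda_i}{0.96}. \tag{3.6}
$$

The *tiled routine* evaluates (3.5) once for every tile that contains an index of degree at most $P$. It uses the scaling (3.6), restricts $\alpha$ and $\beta$ to degrees below $S/2$, and uses radix-2 FFTs of size $2S\times2S$. All coordinates of $\alpha$ and $\beta$ are less than $S$, so there is no wrap-around.

- For $f*g$, the routine keeps only the outputs with $\gamma\in\Gamma$.
- For $g\star h$, it restricts $h$ to $\Gamma$. It adds the results of all tiles, starting with the largest shell.

In both cases the single term with $\gamma=0$ is formed directly and included last.

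**Theorem 3.7 (Stable translation in $O(P^2\log P)$ operations).** *For $P\ge2$, the tiled routine takes $O(P^2\log P)$ operations. For every $P$, it is stable whenever $(r_1+r_2)r_3\le0.96$.*

*Proof.* Only shells with $S\le4P$ occur, and shell $S$ costs $O(S^2\log S)$ operations. This gives the operation count.

Fix a tile $\Gamma$ in shell $S$. In a radix-2 FFT, each input reaches each output along exactly one path. On that path it is multiplied by factors of modulus one and is rounded $O(\log S)$ times. Consequently, each computed entry of the convolution or correlation of two vectors $v,v'$ is an average over frequencies of sums
$$
\sum_{\alpha,\beta}\omega_{\alpha\beta}(1+\theta_{\alpha\beta})v_\alpha v'_\beta,\qquad
|\omega_{\alpha\beta}|=1,\quad|\theta_{\alpha\beta}|\le(1+Cu)^{C\log S}-1\le CuS.
$$
Setting all $\theta_{\alpha\beta}=0$ gives the exact entry. The diagonal scalings add $O(1)$ roundings. The sum over tiles adds $O(\log S)$, because only tiles from shells no larger than $S$ are added after $\Gamma$. For either product, the contribution of $\Gamma$ to the pairing of the error with the third array is therefore at most
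$$
CuS\Bigl(\sum_{\deg\alpha<S/2}X_\alpha|f_\alpha|\Bigr)
\Bigl(\sum_{\deg\beta<S/2}X_\beta|g_\beta|\Bigr)
\sum_{\gamma\in\Gamma}\frac{|h_\gamma|}{X_\gamma}. \tag{3.7}
$$

By the Cauchy–Schwarz inequality and (2.2), the first sum is at most $\sqrt S\,e^{r_1|\sigma|^2/2}\|f\|_{r_1}$. The second sum is bounded in the same way. By (3.6), $(r_1+r_2)|\sigma|^2\le\lambda_1+\lambda_2$. Hence (3.7) is at most
$$
CuS^2\|f\|_{r_1}\|g\|_{r_2}\sum_{\gamma\in\Gamma}|h_\gamma|
\Bigl(\frac{0.96}{r_3}\Bigr)^{\deg\gamma}
\prod_{i=1}^2\Bigl(\frac{\gamma_i!\,e^{\lambda_i}}{\lambda_i^{\gamma_i}}\Bigr)^{1/2}. \tag{3.8}
$$

Each quotient in the last product is the reciprocal of a Poisson probability, and the tiles keep $\gamma_i$ close to the mean $\lambda_i$. To quantify this, put $t=\sqrt{\gamma_i/\lambda_i}$. By construction, $0\le t\le2$ and $|\sqrt{\gamma_i}-\sqrt{\lambda_i}|\le\sqrt S/20$. Stirling's bound gives
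$$
\frac{\gamma_i!\,e^{\lambda_i}}{\lambda_i^{\gamma_i}}\le e\sqrt S\,\exp\bigl(\lambda_i\psi(t)\bigr),\qquad
\psi(t)=1-t^2+2t^2\log t,\quad\psi(0)=1.
$$
For $t\le1$, the inequality $\log t\le t-1$ gives $\psi(t)\le(1-t)^2(1+2t)$. For $t\ge1$, the inequality $2\log t\le t-1/t$ gives $\psi(t)\le(1-t)^2(1+t)$. In both cases
$$
\lambda_i\psi(t)\le3\bigl(\sqrt{\gamma_i}-\sqrt{\lambda_i}\bigr)^2\le\frac{3S}{400}.
$$

An index of degree $n$ in shell $S$ has $S\le4n$. The product in (3.8) is thus at most $e\sqrt S\,e^{0.03n}$. Finally, $0.96\,e^{0.03}<0.99$ and $\sum_{\deg\gamma=n}|h_\gamma|\le\sqrt{2n+1}\,r_3^n\|h\|_{r_3}$. Summing (3.8) over all tiles, and including the term $\gamma=0$, bounds the pairing by
$$
Cu\,\mathcal N\sum_{n\ge0}(n+1)^3\,0.99^n\le Cu\,\mathcal N. \qquad∎
$$

## 4. Application to the FMM

### 4.1. Implementation

We assume that the coordinates and weights are floating-point numbers. The algorithm of Section 2.4 is carried out as follows.

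*Sums.* The sums in steps 1–4 are accumulations and are done by pairwise summation. Each has $O(N)$ terms, and $G_A$ is completed before step 3. The arrays $M_B$ and $L_A$ are stored in the accumulation format and are rounded to working precision when they enter a product.

*Harmonics.* The arrays $R(e)$ and $I(d)$ are tabulated. All other harmonics are computed by Lemma 3.3. Its hypothesis holds at any depth, for the following reason. The lower corner of a box other than the root arises by rounding the coordinates of one of its particles down to multiples of a power of two, so it is a floating-point vector. Subtracting this corner from $x$, dividing by $a_B$, and subtracting $(1,1,1)$ gives $\xi_B(x)$ with error at most $Cu(1+|\xi_B(x)|)$.

*Products.* Let $\rho=1.9$. The translations may use any of the three routines of Section 3, with the radii
$$
(0.955,\ 0.867,\ 1/\rho)\ \text{ in steps 1 and 3},\qquad
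(1.91,\ \rho,\ 1/4)\ \text{ in step 2}. \tag{4.1}
$$
Both triples satisfy $(r_1+r_2)r_3\le0.96$, and $|e|=\sqrt3/2<0.867$. Step 4 uses the direct routine. It forms only the degrees $k\le q$, so each product there costs $O(p^2)$.

*Diagonal parts.* In step 1, the degree-zero entry of each translated array is copied from the child. In step 3, let $R^+(e)$ be $R(e)$ with its degree-zero entry set to zero. We evaluate
$$
TL=HL+H\bigl(R^+(e)\star\Pi_qL\bigr)+H\bigl(R^+(e)\star(L-\Pi_qL)\bigr). \tag{4.2}
$$
The first term is exact. The second has bounded size and uses the direct routine. The third uses the chosen routine. The two additions are accumulations.

### 4.2. Bounds

Put
$$
\varepsilon=u+(D+\log_2N)\,u'.
$$

**Theorem 4.1 (Rounding error of the FMM).** *If $\varepsilon$ is sufficiently small, then for every $i$ and every $k\le q$,*
$$
|\hat\Phi_{i,k}-\Phi^{(p)}_{i,k}|\le C\varepsilon W_{i,k}.
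$$

*Proof.* We follow the four steps of the algorithm. The inequality $(\rho+\sqrt3)/2\le0.96\rho$ provides the damping.

*Upward pass.* Let $Q_B=\sum_{x_j\in B}|w_j|$ and $E_B=\hat M_B-M_B$. By (2.3) and (2.7), $\|M_B\|_\rho\le Q_B$. We claim that, for a suitable constant $C_1$,
$$
\|E_B\|_\rho\le C_1\varepsilon Q_B. \tag{4.3}
$$
For a leaf, this follows from Lemma 3.3 and the error bound for pairwise summation. In any box, the degree-zero entry is a sum of weights, each of which passes through $O(D+\log N)$ accumulations. Its error is therefore at most $C\varepsilon Q_B$.

It remains to treat the degrees $n\ge1$ of a parent box, assuming (4.3) for its children. Lemma 3.1 gives
$$
|(HE_{B'}*R(e))_n|\le\Bigl(\frac{\rho+\sqrt3}2\Bigr)^n\|E_{B'}\|_\rho\le0.96\,\rho^n\|E_{B'}\|_\rho .
$$
By (3.4), the translations and the sum of at most eight terms create new errors of norm at most $Cu\sum_{B'}\|\hat M_{B'}\|_\rho$. Here we used $\|\cdot\|_\rho\le\|\cdot\|^*_{1/\rho}$. Thus
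$$
\rho^{-n}|(E_B)_n|\le\bigl(0.96\,C_1\varepsilon+Cu(1+C_1\varepsilon)\bigr)Q_B .
$$
The induction closes if $C_1\ge50C$ and $C_1\varepsilon\le1$.

*Interactions.* Fix $i$ and $k$, and write $W=W_{i,k}$. Let $A_0\supset\dots\supset A_m$ be the boxes containing $x_i$, from the root to the leaf, with half-widths $a_l$. Define the seminorms
$$
[L]_l=a_l^{-k}\sum_{n\ge k}\binom nk\rho^{n-k}|L_n|,\qquad
[L]_l^+=a_l^{-k}\sum_{n>k}\binom nk\rho^{n-k}|L_n|.
$$
They are monotone in the moduli of the entries, and $[L]_l\le Ca_l^{-k}\|L\|^*_{1.91}$. Let $W_l$ be the part of $W$ due to the sources that enter $G_{A_l}$, so that $\sum_lW_l\le W$.

Consider a List 2 term of $G_{A_l}$. By (3.3), its seminorm is at most $CQ_Ba_l^{-k-1}$. By (3.3), (3.4), and (4.3), its error has seminorm at most $C\varepsilon Q_Ba_l^{-k-1}$. Its sources satisfy $|x_i-x_j|\le8\sqrt3\,a_l$.

Next consider a List 4 term, with $\xi=\xi_{A_l}(x_j)$. Since $1.01\rho<3\le|\xi|$, its seminorm is at most $C|w_j|(a_l|\xi|)^{-k-1}$. By Lemma 3.3, its error is at most $Cu$ times this bound. Here $|x_i-x_j|\le2a_l|\xi|$.

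Including the error of the pairwise summation, we obtain
$$
[G_{A_l}]_l\le CW_l,\qquad[\hat G_{A_l}-G_{A_l}]_l\le C\varepsilon W_l. \tag{4.4}
$$

*Downward pass.* Lemma 3.1 gives
$$
|(TL)_\nu|\le2^{-\nu}\sum_{n\ge\nu}\binom n\nu(\sqrt3/2)^{n-\nu}|L_n|.
$$
Using $\binom n\nu\binom\nu k=\binom nk\binom{n-k}{\nu-k}$ and $a_l=a_{l-1}/2$, we find
$$
[TL]_l\le a_{l-1}^{-k}\sum_{n\ge k}\binom nk\Bigl(\frac{\rho+\sqrt3}2\Bigr)^{n-k}|L_n|
\le[L]_{l-1}-0.04\,[L]^+_{l-1}. \tag{4.5}
$$

Put $y_l=[\hat L_{A_l}]_l$ and $y_l^+=[\hat L_{A_l}]_l^+$. Define the local error $\Delta_l$ by
$$
\hat L_{A_l}=T\hat L_{A_{l-1}}+G_{A_l}+\Delta_l .
$$
We examine (4.2) with $L=\hat L_{A_{l-1}}$.

- The first term is exact and has seminorm at most $y_{l-1}$.
- In the second term, the entries of degree at least $k$ involve only the $L_n$ with $k<n\le q$. So this term has seminorm at most $Cy^+_{l-1}$ and error at most $Cuy^+_{l-1}$.
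- The third term obeys the same two bounds, by (3.3) and (3.4). Indeed, $\|L-\Pi_qL\|_{1/\rho}\le Ca_{l-1}^k\,y^+_{l-1}$, and $\|Hv\|^*_{1.91}=\|v\|^*_{0.955}$ for every $v$.

Three accumulations combine these terms with $\hat G_{A_l}$. Together with (4.4), this yields
$$
[\Delta_l]_l\le Cu\,y^+_{l-1}+Cu'y_{l-1}+C\varepsilon W_l. \tag{4.6}
$$
For small $u$, the negative term in (4.5) absorbs the first term of (4.6). Hence
$$
y_l+0.02\,y^+_{l-1}\le(1+Cu')\,y_{l-1}+CW_l. \tag{4.7}
$$
Since $y_0=0$ and $mu'\le\varepsilon$, iterating (4.7) gives $y_l\le CW$ for all $l$. Summing (4.7) over $l$ then gives $\sum_ly^+_{l-1}\le CW$. By (4.5), $T$ does not increase the seminorm, so
$$
[\hat L_{A_m}-L_{A_m}]_m\le\sum_{l=1}^m[\Delta_l]_l\le C(u+Du'+\varepsilon)W\le C\varepsilon W. \tag{4.8}
$$

*Evaluation.* Let $\xi=\xi_{A_m}(x_i)$. Since $|\xi|\le\rho$, Lemma 3.1 gives $a_m^{-k}|(R(\xi)\star L)_k|\le[L]_m$ for every $L$. Thus the error (4.8) contributes at most $C\varepsilon W$ to the output. The direct routine forms degree $k$ using only the $L_n$ with $n\ge k$. We apply Lemma 3.3, (3.3), and Proposition 3.4 to that part of $\hat L_{A_m}$, with radii $(0.05,\,1.75,\,1/\rho)$. The new error is at most $Cuy_m\le CuW$.

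For a List 3 term, let $\xi=\xi_B(x_i)$. We use the same three results with radii $(|\xi|/4,\,\rho,\,1.01/|\xi|)$, which are admissible because $|\xi|\ge3$. The term is at most $CQ_B(a_B|\xi|)^{-k-1}$ in norm. In view of (4.3), its error is at most $C\varepsilon$ times this bound. Its sources satisfy $|x_i-x_j|\le2a_B|\xi|$.

A List 1 term has error at most $Cu|w_j||x_i-x_j|^{-k-1}$, by Lemma 3.3.

Every source occurs in exactly one block for the target $x_i$. Hence the errors of all terms add up to at most $C\varepsilon W$, and their norms add up to at most $CW$. The final summation contributes at most $Cu'W\log_2N$. ∎

**Theorem 4.2 (Backward stability of the FMM).** *If $\varepsilon$ is sufficiently small, then for every $i$ and every $k\le q$,*
$$
|\hat\Phi_{i,k}-\Phi_{i,k}|\le C(0.77^p+\varepsilon)\,W_{i,k}. \tag{4.9}
$$
*In particular, $\hat\phi_i=\operatorname{Re}\hat\Phi_{i,0}$ satisfies (1.2). If $u'\le4u^2$ and $D+\log_2N\le1/u$, then $\varepsilon\le5u$.*

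*Proof.* By Theorem 4.1 and linearity, it suffices to bound the truncation error for one unit source. This part is classical, and we include it for completeness.

For List 2, put $a=a_A$, $\xi=\xi_A(x_i)$, and $\eta=\xi_B(x_j)$. By (2.4) and (2.7),
$$
I_k(x_j-x_i)=a^{-k-1}\sum_{n\ge0}\sum_{\nu\ge k}R_{\nu-k}(\xi)\star\bigl(R_n(-\eta)\star I_{n+\nu}(d)\bigr).
$$
The FMM retains exactly the terms with $n,\nu\le p$. With $t=\sqrt3$, Lemma 3.1 bounds the general term by $\binom\nu k\binom{n+\nu}nt^{n+\nu-k}4^{-n-\nu-1}$. Summing the binomial series in the unrestricted index, we find that the omitted terms contribute at most $a^{-k-1}$ times
$$
\sum_{\nu>p}\binom\nu k\frac{t^{\nu-k}}{(4-t)^{\nu+1}}+\sum_{n>p}\binom{n+k}k\frac{t^n}{(4-t)^{n+k+1}} .
$$
This is at most $C\,0.77^p$, because $t/(4-t)<0.764$.

For Lists 3 and 4, let $a$ be the half-width of the box, and let $z\ge3$ be the scaled distance from its center to the single particle. In the same way, the omitted terms contribute at most
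$$
(az)^{-k-1}\sum_{n>p-k}\binom{n+k}k(t/z)^n\le C\,0.77^p(az)^{-k-1}.
$$
The distance bounds in the proof of Theorem 4.1 now give (4.9).

To obtain (1.2), set $\eta_{ij}=\operatorname{sgn}(w_j)(\hat\phi_i-\phi_i)/W_{i,0}$, or $\eta_{ij}=0$ if $W_{i,0}=0$. ∎

The plane wave method [11] replaces $I(d)$ by a sum $\sum_{l=1}^Jc_lX(s_l)$. By (2.3) and (2.4), this amounts to approximating $1/|d-x|$ by a sum of the exponentials $e^{\zeta(s_l)\cdot x}$. By (2.6), the translation becomes
$$
g\mapsto\sum_{l=1}^Jc_l\,\langle g,X(s_l)\rangle\,\Pi_pX(s_l). \tag{4.10}
$$

**Corollary 4.3 (Plane wave translation).** *Suppose that $\sum_l|c_l|e^{1.92|s_l|^2}\le K$ for every offset $d$. Let step 2 evaluate (4.10) from tabulated data, with both sums done as pairwise accumulations. Then Theorem 4.1 holds relative to the exact-arithmetic output of this variant, with $\varepsilon$ replaced by $\varepsilon+u'\log_2(2pJ)$. The constants now also depend on $K$.*

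*Proof.* By (2.2) with $r=1.92$, we have $\|X(s)\|^*_{1.91}\le Ce^{0.96|s|^2}$. If every entry and coefficient in (4.10) is replaced by its modulus, the result therefore has $\|\cdot\|^*_{1.91}$-norm at most $CK\|g\|_\rho$. Each term suffers a relative error of at most $C(u+u'\log_2(2pJ))$. These two facts give (4.4), which is the only place where the multipole-to-local translation enters the proof of Theorem 4.1. ∎

A plane wave with decay rate $\mu_l$ has $|s_l|^2=2\mu_l$. If its quadrature weight is $\omega_l$, then $|c_l|\le|\omega_l|e^{-4\mu_l}$. The hypothesis thus holds when $\sum_l|\omega_l|e^{-0.16\mu_l}\le K$, which can be checked from the quadrature tables.

### 4.3. Remarks

The bound $CuW_{i,k}$ on the rounding error is optimal up to the constant. For positive weights $W_{i,0}=\phi_i$, and merely rounding the exact potential can cause an error of order $u\phi_i$.

When $p$ is proportional to $\log(1/u)$, an exponential loss such as that in Proposition 3.6 can also be paid for by lengthening the mantissa by a constant factor. Theorem 3.7 shows that the translations need no digits beyond a fixed number of guard digits. In Theorem 4.2 a longer format is optional, and it is used only for additions.

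We have not tracked the constants, and those produced by the proofs are large. In particular, we do not claim that the smallness threshold covers a given hardware format, or that the tiled routine is faster than point-and-shoot at the orders used in double precision. We have carried out no numerical experiments.

## 5. Conclusions

We have shown that the three-dimensional Laplace FMM is componentwise backward stable, uniformly in the expansion order and the particle distribution, and that this remains true with translations costing $O(p^2\log p)$ operations. Both facts rest on comparing a translation, degree by degree, with the binomial shift.

Several questions remain.

*How small can the constants be made?* A single radius $\rho$ has to leave a margin both for changes of level and for List 2, and each margin is only about four percent. A first-order analysis could use more of the available separation and might give bounds of practical size.

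*How many FFTs are needed?* Proposition 3.6 rules out one global scaling, and Theorem 3.7 uses up to $100$ per shell. Choosing the tiles to minimize (3.8) may reduce this number considerably.

*Does the result extend to the Helmholtz equation?* The damping in (4.5) relies on the triangular structure of translation in the degree. Helmholtz translations lack this structure, so a replacement for (4.5) would be needed.
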